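# A complete light-front basis of three-quark configurations and the high-$Q^2$ limit of transition form factors and helicity amplitudes for nucleon resonances of any spin and parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light-front configurations $s^3$, $s^2p$ and $sp^2$ of Obukhovsky et al. are replaced by a complete orthonormal basis. It contains every shell and every $J^P$, obeys the Pauli principle, and starts from the same pole-like nucleon. For a quark core falling as $M_0^{-2\gamma}$ with $\gamma>5/2$, the leading power of every current matrix element is derived with a bound on the remainder. It has the form $Q^{1-2\gamma}(\mathcal L\ln Q^2+\mathrm{const})$, and $\mathcal L$ is found in closed form. The logarithmic term is purely transverse and satisfies the angular conditions for any spin. Independently of the parameters, $F_1^n/F_1^p\to-2/3$, $QF_2^p/F_1^p\sim1/\ln Q^2$, and $E2/M1\to0$ for the $\Delta(1232)$. The results are analytic, and no fit to data is made.

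## I. Introduction

The electroexcitation amplitudes of most nucleon resonances below 1.8 GeV are now known up to $Q^2\simeq5$ GeV², and CLAS12 has carried exclusive cross sections to 8 GeV² [1,2]. Many of these states have spin 3/2 or 5/2. Describing them in light-front (LF) dynamics [3] requires three-quark states with definite spin, parity and permutation symmetry, together with control over their high-momentum components.

Obukhovsky, Faessler, Fedorov, Gutsche and Lyubovitskij [4] built such states for the configurations $s^3$, $s^2p$ and $sp^2$. They multiplied the pole-like core of Schlumpf [5] by polynomials in the quark momenta. The amplitudes of $N(1440)$ and $N(1535)$ then followed from six-dimensional numerical integrals. This recipe cannot be continued to a complete basis, because high polynomials spoil normalizability. It also leaves the law of the high-$Q^2$ falloff undetermined.

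Other constructions address parts of the problem. The oscillator basis used by Capstick and Keister [6] is complete, but every truncation of it has a Gaussian tail. A basis with power tails was applied to two-body systems in Ref. [7]. Spin-flavor bases for the lowest states are given in Refs. [8,9], and the multiplet $[70,1^-]$ was treated numerically in Ref. [10].

On the large-$Q^2$ side, Miller and Frank [11] studied a closely related nucleon model. They obtained a constant $QF_2/F_1$ in an approximation, and saw numerically that the ratio eventually falls. End-point power counting also gives a constant ratio [12]. Controlled asymptotic formulas exist for two-body systems [13,14], where a logarithm was found in Ref. [13]. A rapidity logarithm from soft spectators is known in QCD [15]. We are not aware of a controlled result for three quarks with the full Melosh rotations.

Here we construct a complete basis in which all states share the pole-like tail. We then derive the leading power of the transition between any two of them. The spin-flavor factors that emerge are the $SU(6)$ weights of Ref. [16]. There they follow from assuming magnetic dominance in a nonrelativistic model. Here that dominance is proved for the relativistic current, and the absolute normalization and the factor for each shell are obtained too.

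Section II fixes the model and Sect. III gives the basis. Section IV derives the high-$Q^2$ limit, and Sect. V converts it to observables. Section VI collects the results. The estimates are proved in the Appendices.

## II. Formalism

### A. Definitions and notations

We use the model of Ref. [4] with pointlike quarks of mass $m>0$, and write $\bar x=1-x$. The rest-frame momenta obey $\sum\mathbf k_i=0$. We set $\omega_i=\sqrt{m^2+\mathbf k_i^2}$, $M_0=\sum\omega_i$ and $x_i=(\omega_i+k_{iz})/M_0$. The LF variables are defined by

$$x_1=\xi\eta,\quad x_2=\bar\xi\eta,\quad x_3=\bar\eta,\qquad \mathbf k_{1\perp}=\mathbf k_\perp-\xi\mathbf K_\perp,\quad \mathbf k_{2\perp}=-\mathbf k_\perp-\bar\xi\mathbf K_\perp,\quad \mathbf k_{3\perp}=\mathbf K_\perp .$$

Then

$$M_0^2=\sum_i\frac{\mathbf k_{i\perp}^2+m^2}{x_i},\qquad d^3k_1d^3k_2=\frac{\omega_1\omega_2\omega_3}{M_0}d\Gamma,\qquad d\Gamma=\frac{d\eta\,d\xi\,d^2K_\perp d^2k_\perp}{\eta\bar\eta\,\xi\bar\xi}.\tag{1}$$

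A baryon is described by a function $\psi$ with values in the space of canonical spins and isospins. It is symmetric under quark permutations and normalized with $d^3k_1d^3k_2$. Its spin is the ordinary sum $\mathbf J=\mathbf L+\mathbf S$ [3]. The orbital function of the nucleon is $\mathcal N_0\Phi_0$, where

$$\Phi_0=(1+M_0^2/\beta^2)^{-\gamma}.\tag{2}$$

The value used in Ref. [4] is $\gamma=3.51$. We assume $\gamma>5/2$ and put

$$a=2\gamma-1>4,\qquad \nu=\gamma-\tfrac32 .$$

We call $\psi$ *pole-like* if $\psi=M_0^{-2\gamma}\chi$, where $\chi$ is a Lipschitz function of $\mathbf k_i/M_0$ and $m/M_0$. Its *collinear tail* $\chi(\zeta,\hat{\mathbf n})$ is the value of $\chi$ at

$$\frac m{M_0}=0,\qquad \frac{(\mathbf k_1,\mathbf k_2,\mathbf k_3)}{M_0}=\tfrac12(-\zeta,-\bar\zeta,1)\,\hat{\mathbf n},\qquad 0\le\zeta\le1.\tag{3}$$

We abbreviate $\chi(\zeta)=\chi(\zeta,\hat{\mathbf z})$.

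### B. Melosh transformations and the current

The LF wave function contains the Melosh rotations [17],

$$\Psi=\sqrt{\frac{\omega_1\omega_2\omega_3}{M_0}}\,R_1R_2R_3\,\psi,\qquad R_i=\sigma_z(\boldsymbol\sigma\cdot\hat{\mathbf n}_i),\qquad \mathbf n_i=(\mathbf k_{i\perp},\,m+x_iM_0).\tag{4}$$

For $q^+=0$ and $\mathbf q_\perp=Q\hat{\mathbf x}$, the matrix element of the plus component of the current is

$$I_{\mu'\mu}=\frac{\langle\mu'|j^+|\mu\rangle}{2P^+}=\int d\Gamma\;\Psi'^\dagger_{\mu'}(\mathbf K_\perp+\eta\mathbf q_\perp)\,\hat e\,\Psi_\mu(\mathbf K_\perp),\qquad \hat e=3e_3 .\tag{5}$$

Primes refer to the final baryon.

## III. Three-particle basis states

A polynomial of degree $N$ in the momenta, multiplied by $\Phi_0$, is normalizable only if $N<2\gamma-3$. For $\gamma=3.51$ this allows $N\le4$. We therefore use the bounded vectors

$$\mathbf u_i=\frac{\mathbf k_i}{\sqrt{\omega_1^2+\omega_2^2+\omega_3^2}},\qquad \mathbf u^{(1)}=\frac{2\mathbf u_3-\mathbf u_1-\mathbf u_2}{\sqrt6},\qquad \mathbf u^{(2)}=\frac{\mathbf u_2-\mathbf u_1}{\sqrt2},\tag{6}$$

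and put $U=\sum\mathbf u_i^2=|\mathbf u^{(1)}|^2+|\mathbf u^{(2)}|^2$. The inverse map is $\mathbf k_i=\sqrt3\,m\,\mathbf u_i/\sqrt{1-U}$. Momentum space is thus mapped one-to-one onto the ball $U<1$ in $\mathbb R^6$. Rotations, parity and permutations act on $\mathbf u^{(1,2)}$ exactly as on nonrelativistic Jacobi vectors.

Let $\langle\cdots\rangle$ be the average with the weight $\mathcal N_0^2\Phi_0^2\,d^3k_1d^3k_2$. It defines a scalar product on polynomials in $\mathbf u$ that is invariant under $O(3)\times S_3$.

Consider shell $N$ of the translationally invariant shell model (TISM). The leading homogeneous parts $Z_\alpha$ of its orthonormal states form a basis of the homogeneous polynomials of degree $N$. They transform by the same unitary matrices as the states themselves. Let $\Pi_{N-1}$ be the orthogonal projector onto polynomials of lower degree. Using Löwdin's symmetric orthonormalization [18], we define

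$$\tilde Z_\alpha=(1-\Pi_{N-1})Z_\alpha(\mathbf u),\qquad \mathcal G_{\alpha\alpha'}=\langle\tilde Z_\alpha^*\tilde Z_{\alpha'}\rangle,\qquad P_\alpha=\sum_{\alpha'}\tilde Z_{\alpha'}(\mathcal G^{-1/2})_{\alpha'\alpha}.\tag{7}$$

These polynomials have three properties.

1) *They are orthonormal.* The $\tilde Z_\alpha$ have independent leading parts, so $\mathcal G$ is positive definite. Different shells are orthogonal by construction.

2) *They transform exactly as the TISM states.* Both $\Pi_{N-1}$ and $\mathcal G$ commute with $O(3)\times S_3$. Each $P_\alpha$ therefore carries the same $L$, parity, Young scheme $[f]$ and Yamanouchi symbol $y$ as $Z_\alpha$.

3) *They are complete.* Polynomials are uniformly dense in the continuous functions on the closed ball, and hence dense in $L^2$ of the weight. Since $\Phi_0>0$, the functions $\mathcal N_0\Phi_0P_\alpha$ span all orbital states.

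The symmetric representation of $S_3$ occurs in $[f]\times[f']$ only for $f=f'$, and then once. A complete orthonormal basis of the states allowed by the Pauli principle is therefore

$$\psi=\mathcal N_0\Phi_0\sum_{\mu_L\mu_S}(L\mu_LS\mu_S|J\mu)\,\frac1{\sqrt{\dim[f]}}\sum_yP_{L\mu_L[f]y}(\mathbf u)\,|[f]y;S\mu_S,T\rangle .\tag{8}$$

The shell and multiplicity labels are suppressed. The map (4) is unitary and commutes with permutations, so these properties also hold on the light front. Every state (8) is pole-like with the same $\gamma$, because $\sum\omega_i^2\ge M_0^2/3$.

The polynomials for the most prominent multiplets are

$$\begin{aligned}
&[56,0^+]: &&P=1,\\
&[70,1^-]: &&P_{1\mu_L}^{(y)}=\sqrt{6/\langle U\rangle}\;u^{(y)}_{\mu_L},\\
&[56',0^+]: &&P=(U-\langle U\rangle)/\sigma_U, &&\sigma_U^2=\langle U^2\rangle-\langle U\rangle^2,\\
&[56,2^+]: &&P_{20}=\mathcal Q/\sqrt{\langle\mathcal Q^2\rangle}, &&\mathcal Q=\tfrac12\textstyle\sum_i(3u_{iz}^2-\mathbf u_i^2).
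\end{aligned}\tag{9}$$

No parameter enters beyond $m$, $\beta$ and $\gamma$.

## IV. Current matrix elements in quark representation

In Subsections A–C, $\psi$ and $\psi'$ are arbitrary pole-like states. They may have any spins and may be mixtures of configurations. In estimates we set $m=1$, and $C$ denotes constants independent of $\eta$, $\xi$ and $Q$.

### A. Radial part

Introduce

$$Y=\Big(\frac{\mathbf K_\perp}{\sqrt{\bar\eta}},\frac{\mathbf k_\perp}{\sqrt{\xi\bar\xi}}\Big),\qquad \rho^2=\eta M_0^2=Y^2+\frac{m^2}{\xi\bar\xi}+\frac{\eta m^2}{\bar\eta},\qquad G=M_0^a\Psi .$$

The function $G$ is bounded, and $d\Gamma=d\eta\,d\xi\,d^4Y/\eta$. The photon shifts $Y$ to $Y'=Y+(\Lambda\hat{\mathbf x},0)$, where $\Lambda=\eta Q/\sqrt{\bar\eta}$. Equation (5) becomes, without approximation,

$$Q^aI=\int_0^1\frac{d\eta}\eta\,\bar\eta^{a/2}H(\eta,\Lambda),\qquad H(\eta,\Lambda)=\Lambda^a\int_0^1d\xi\int d^4Y\,\frac{G'^\dagger(Y')\,\hat e\,G(Y)}{\rho'^a\rho^a}.\tag{10}$$

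Treat $\eta$ and $\Lambda$ as independent variables. Fix $0<\delta\le1$ with $\delta<2\gamma-5$. Appendix A proves that

$$|H|\le C\min(1,\Lambda^a),\qquad |H(\eta,\Lambda)-H(0,\Lambda)|\le C\sqrt\eta,\qquad |H(\eta,\Lambda)-H(\eta,\infty)|\le C\Lambda^{-\delta}.\tag{11}$$

The limit $\Lambda\to\infty$ receives one term from each baryon being soft:

$$H(\eta,\infty)=\int_0^1d\xi\,\big[G_+'^\dagger\hat e\,\phi+\phi'^\dagger\hat e\,G_-\big],\qquad \phi(\eta,\xi)=\int d^4Y\rho^{-a}G .\tag{12}$$

Up to a kinematic factor, $\phi$ is the distribution amplitude. The functions $G_\pm$ are the limits of $G$ for $\mathbf K_\perp\to\pm\infty\,\hat{\mathbf x}$. In these limits the quarks are collinear along $\hat{\mathbf n}_\pm=(\pm2\sqrt{\eta\bar\eta},0,\bar\eta-\eta)$, and Eq. (4) gives

$$G_\pm=\sqrt{\frac{\xi\bar\xi}8}\,(\sqrt\eta\mp i\sqrt{\bar\eta}\sigma_y)_1(\sqrt\eta\mp i\sqrt{\bar\eta}\sigma_y)_2(\sqrt{\bar\eta}\pm i\sqrt\eta\sigma_y)_3\;\chi(\xi,\hat{\mathbf n}_\pm).\tag{13}$$

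One cannot simply set $\Lambda=\infty$ in Eq. (10), because the integral would then diverge at $\eta=0$. We first separate the end-point integral

$$Q^aI_0=\int_0^Q\frac{d\Lambda}\Lambda H(0,\Lambda)=\int_0^1\frac{d\eta}\eta\,w(\eta)H(0,\Lambda(\eta)),\qquad w=\Big(1+\frac\eta{2\bar\eta}\Big)\theta(\bar\eta-\eta^2).\tag{14}$$

The weight $w$ is bounded, equals $1+O(\eta)$, and obeys $\int_0^1(w-1)\,d\eta/\eta=0$.

The integrand of $Q^a(I-I_0)$ is $B(\eta,\Lambda)/\eta$, with $B=\bar\eta^{a/2}H(\eta,\Lambda)-wH(0,\Lambda)$. By Eq. (11),

$$|B(\eta,\Lambda)-B(\eta,\infty)|\le C\min\big(\sqrt\eta,(\eta Q)^{-\delta}\big).$$

Integration with $d\eta/\eta$ gives

$$Q^a(I-I_0)=\mathcal D+O(Q^{-\epsilon}),\qquad \mathcal D=\int_0^1\frac{d\eta}\eta\big[\bar\eta^{a/2}H(\eta,\infty)-H(0,\infty)\big],\qquad \epsilon=\frac\delta{1+2\delta}.\tag{15}$$

### B. Spin-orbital part at the end point

In the first form of Eq. (14), substitute $\Lambda=(x_1+x_2)Q$ and $\xi=x_1/(x_1+x_2)$. For the spectators $i=1,2$ define

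$$s_i=\frac{\mathbf k_{i\perp}^2+m^2}{x_i},\qquad s_i'=\frac{(\mathbf k_{i\perp}-x_i\mathbf q_\perp)^2+m^2}{x_i}.$$

Put $s=s_1+s_2$ and $\zeta=s_1/s$, and likewise for the primed quantities.

In $H(0,\Lambda)$ the momenta have the configuration (3) with $\hat{\mathbf n}=\hat{\mathbf z}$. The rotation $R_3$ equals 1, and the spectator vectors reduce to $\mathbf n_i=(\mathbf k_{i\perp},m)$. Hence

$$I_0=\int\limits_{x_1+x_2<1}\prod_{i=1}^2\frac{dx_i\,d^2k_{i\perp}}{x_i}\;\frac{\sqrt{\zeta\bar\zeta\zeta'\bar\zeta'}}{8\,(ss')^{a/2}}\;\chi'^\dagger(\zeta')\,\hat e\,W_1W_2\,\chi(\zeta),\qquad W_i=(\boldsymbol\sigma\cdot\hat{\mathbf n}_i')(\boldsymbol\sigma\cdot\hat{\mathbf n}_i).\tag{16}$$

For one spectator, with the index dropped, let $p_x=s/Q-k_x$ and $p_y=k_y$. Direct substitution gives

$$p_x^2+p_y^2+m^2=\frac{ss'}{Q^2},\qquad xQ^2=s+s'-2Qp_x,\qquad W=\frac Q{\sqrt{ss'}}\,(p_x+im\sigma_y-ip_y\sigma_z).\tag{17}$$

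Let $\varphi$ be the polar angle of $(p_x,p_y)$. The half-space $x>0$ is mapped one-to-one onto the set $ss'\ge m^2Q^2$, $0\le\varphi<2\pi$. At fixed $\mathbf k_\perp$ one has $|dx/x|=|ds/s|$. At fixed $s$ one has $d^2k_\perp=s\,ds'd\varphi/2Q^2$. Therefore

$$\frac{dx\,d^2k_\perp}x=\frac{ds\,ds'\,d\varphi}{2Q^2},\qquad \int_0^{2\pi}\frac{d\varphi}{2\pi}\,W=\frac{mQ}{\sqrt{ss'}}\;i\sigma_y .\tag{18}$$

The angular average thus flips the helicity of each spectator.

We now restore the indices. Appendix A shows that the domain $x_1+x_2<1$ may be replaced by $s,s'<Q^2$, at the cost of $O(Q^{-a-\delta})$. The angles $\varphi_i$ then occur only in $W_i$. The denominators from Eq. (18) cancel the square root in Eq. (16).

Put $\tau=ss'/Q^2$. The conditions $s_is_i'\ge m^2Q^2$ become $\tau\ge m^2/t$, where

$$t=\min(\zeta\zeta',\bar\zeta\bar\zeta').$$

We have $ds_1ds_2=s\,ds\,d\zeta$ and $ds\,ds'=Q^2d\tau\,ds/s$. The integral of $ds/s$ over $\tau<s<Q^2$ is $\ln(Q^2/\tau)$. Extending the $\tau$ integral beyond $Q^2$ adds only $O(Q^{-2\nu})$. We obtain

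$$Q^aI_0=\frac{\pi^2m^2}8\int_0^1\!d\zeta\,d\zeta'\;\chi'^\dagger(\zeta')\,\hat e\,\Sigma\,\chi(\zeta)\int_{m^2/t}^\infty\frac{d\tau}{\tau^{\nu+1}}\ln\frac{Q^2}\tau+O(Q^{-\delta}),\qquad \Sigma=(i\sigma_y)_1(i\sigma_y)_2 .\tag{19}$$

### C. Transition amplitudes at high $Q^2$

The $\tau$ integral is elementary. Adding Eq. (15), we arrive at the main result:

$$\boxed{\,I=Q^{1-2\gamma}\Big[\mathcal L\ln\frac{Q^2}{m^2}+\mathcal C+\mathcal D+O(Q^{-\epsilon})\Big]\,}\tag{20}$$

$$\begin{Bmatrix}\mathcal L\\ \mathcal C\end{Bmatrix}=\frac{\pi^2m^{5-2\gamma}}{8\nu}\int_0^1d\zeta\,d\zeta'\;t^\nu\begin{Bmatrix}1\\ \ln t-1/\nu\end{Bmatrix}\chi'^\dagger(\zeta')\,\hat e\,\Sigma\,\chi(\zeta).\tag{21}$$

For $\gamma>3$ one may take $\epsilon=1/3$.

The logarithm can be checked by a second route. Averaging over the two azimuths in Eq. (12) gives

$$\phi(0,\xi)=\frac{\pi^2m^{5-2\gamma}}{\nu\sqrt{8\xi\bar\xi}}\int_0^1d\zeta\,\min(\zeta\xi,\bar\zeta\bar\xi)^\nu\chi(\zeta).$$

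With Eq. (13) this yields $H(0,\infty)=2\mathcal L$, as Eq. (14) requires.

Two general consequences follow.

1) *Selection rule.* The configuration (3) with $\hat{\mathbf n}=\hat{\mathbf z}$ is invariant under rotations about $z$. Hence $\chi(\zeta)$ has spin projection $\mu$, and $\chi'(\zeta')$ has spin projection $\mu'$. The operator $\Sigma$ reverses the spectator projection $\mu_{12}$ and preserves $\mu_3$. Thus $\mu=\mu_3+\mu_{12}$ and $\mu'=\mu_3-\mu_{12}$, so that

$$\mathcal L_{\mu'\mu}=\mathcal C_{\mu'\mu}=0\quad\text{unless}\quad\mu+\mu'=\pm1 .\tag{22}$$

2) *Uniform truncation.* The first bound in Eq. (11) needs only bounded $\chi$ and $\chi'$. Together with the Schwarz inequality at small $Q$, it gives

$$|I|\le C\,\sup|\chi|\,\sup|\chi'|\;(1+Q/m)^{1-2\gamma}\ln(2+Q/m)\qquad\text{for all }Q .$$

Suppose that $\psi/\Phi_0$ and $\psi'/\Phi_0$ are continuous on the closed ball. They can be approximated uniformly by polynomials. Finitely many states (8) then reproduce $I$ at all $Q$ simultaneously, with an error that is an arbitrarily small multiple of this envelope. No finite oscillator expansion can do so for a power-law amplitude.

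### D. Gaussian core

The operator $\Sigma$ is not special to power tails. Let $\psi=e^{-M_0^2/2\beta^2}\chi$ with $\chi$ Lipschitz as before, and likewise for $\psi'$.

Complete the variables (17) by $p_z=(s-s')/2Q$ and $E=(s+s')/2Q$. Then $E^2=m^2+\mathbf p^2$, and the measure in Eq. (18) is $d^3p/E$. Each spectator contributes the factor $e^{-QE_i/\beta^2}$ to Eq. (5). The remaining factors are bounded by $CQ(E_1+E_2)$.

After rescaling $\mathbf p_i$ by $Q^{-1/2}$, dominated convergence localizes the integral at $\mathbf p_1=\mathbf p_2=0$. At this point

$$x_i=2m/Q,\qquad \zeta=\zeta'=\tfrac12,\qquad M_0M_0'\simeq2mQ,\qquad \mathbf K_\perp^2=\mathbf K_\perp'^2=4m^2,\qquad W_i=i\sigma_y .$$

Each spectator integral is asymptotic to $m^{-1}(2\pi m\beta^2/Q)^{3/2}e^{-mQ/\beta^2}$. Therefore

$$I=\frac{\pi^3m^2\beta^6}{2Q^2}\,e^{-(2mQ+5m^2)/\beta^2}\Big[\chi'^\dagger(\tfrac12)\,\hat e\,\Sigma\,\chi(\tfrac12)+o(1)\Big].\tag{23}$$

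### E. Isospin and the Pauli exclusion principle

We return to the pole-like core and take the initial state to be the $s^3$ nucleon. The spin states are

$$\mathsf S^{(1)}_{1/2}=\frac{2{\uparrow\uparrow\downarrow}-{\uparrow\downarrow\uparrow}-{\downarrow\uparrow\uparrow}}{\sqrt6},\qquad \mathsf S^{(2)}_{1/2}=\frac{{\uparrow\downarrow\uparrow}-{\downarrow\uparrow\uparrow}}{\sqrt2},$$

and $\mathsf S^{(0)}$ denotes the symmetric states of spin 3/2. The isospin states $\mathsf T$ are defined in the same way. The nucleon is $|N\rangle=(\mathsf S^{(1)}\mathsf T^{(1)}+\mathsf S^{(2)}\mathsf T^{(2)})/\sqrt2$. Direct application of $\Sigma$ and $\hat e$ gives

$$\Sigma\mathsf S^{(2)}_{1/2}=\mathsf S^{(2)}_{1/2},\qquad \Sigma\mathsf S^{(1)}_{1/2}=-\tfrac13\mathsf S^{(1)}_{1/2}+\tfrac{\sqrt2}3\mathsf S^{(0)}_{1/2}+\sqrt{\tfrac23}\,\mathsf S^{(0)}_{-3/2},$$

$$\hat e\mathsf T^{(2)}_p=2\mathsf T^{(2)}_p,\qquad \hat e\mathsf T^{(1)}_p=-\sqrt2\,\mathsf T^{(0)},\qquad \hat e\mathsf T^{(2)}_n=-\mathsf T^{(2)}_n,\qquad \hat e\mathsf T^{(1)}_n=\mathsf T^{(1)}_n-\sqrt2\,\mathsf T^{(0)} .\tag{24}$$

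The nucleon tail is the constant $\mathcal N_0\beta^{2\gamma}|N\rangle$. Splitting the integral at $\zeta=\bar\zeta'$ gives

$$\int_0^1t^\nu d\zeta=\frac{(\zeta'\bar\zeta')^\nu}{\nu+1}.\tag{25}$$

The final state therefore enters $\mathcal L$ only through the average of its polynomial over the collinear configurations, with weight $(\zeta\bar\zeta)^\nu$. On these configurations

$$u^{(1)}_z=\frac{\sqrt3}{2\sqrt{1-\zeta\bar\zeta}},\qquad u^{(2)}_z=\frac{\zeta-\bar\zeta}{2\sqrt{1-\zeta\bar\zeta}},\qquad U=1 .$$

Only the component with $\mu_L=0$ that is even under the exchange (12) survives. We call its average $g$ and choose its phase to be real.

The moments are $\overline{(\zeta\bar\zeta)^n}=4^{-n}(\gamma-\frac12)_n/(\gamma)_n$. Hence

$$\overline{(u_z^{(1)})^l}=(3/4)^{l/2}\,\mathcal F_l,\qquad \mathcal F_l={}_2F_1\big(\tfrac l2,\gamma-\tfrac12;\gamma;\tfrac14\big).\tag{26}$$

Odd powers of $u^{(2)}_z$ average to zero, and even powers reduce to Eq. (26) through $U=1$. In every shell, $g$ is thus a finite combination of the $\mathcal F_l$. For the four multiplets (9), in the same order,

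$$g=1,\qquad \frac{3\mathcal F_1}{\sqrt{2\langle U\rangle}},\qquad \frac{1-\langle U\rangle}{\sigma_U},\qquad \frac1{\sqrt{\langle\mathcal Q^2\rangle}} .\tag{27}$$

Dividing by the proton form factor $F_1^p=I^{pp}_{1/2,1/2}$, we find for every basis state

$$\begin{aligned}
r_{1/2}&\equiv\lim_{Q\to\infty}\frac{I_{1/2,1/2}}{F_1^p}=g\,c_{1/2}\,(L\,0\,S\,\tfrac12|J\,\tfrac12),\\
r_{3/2}&\equiv\lim_{Q\to\infty}\frac{I_{-3/2,1/2}}{F_1^p}=g\,c_{3/2}\,(L\,0\,S\,{-\tfrac32}|J\,{-\tfrac32}).
\end{aligned}\tag{28}$$

The coefficients $c$ are the overlaps of $\hat e\Sigma|N\rangle$ with the spin-isospin vector that multiplies the even orbital component in Eq. (8). They follow from Eq. (24):

| $[f],S,T$ | vector | $c^p_{1/2}$ | $c^p_{3/2}$ | $c^n_{1/2}$ | $c^n_{3/2}$ |
|---|---|---|---|---|---|
| $[3],\frac12,\frac12$ | $(\mathsf S^{(1)}\mathsf T^{(1)}+\mathsf S^{(2)}\mathsf T^{(2)})/\sqrt2$ | $1$ | $0$ | $-\frac23$ | $0$ |
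| $[3],\frac32,\frac32$ | $\mathsf S^{(0)}\mathsf T^{(0)}$ | $-\frac{\sqrt2}3$ | $-\sqrt{\frac23}$ | $-\frac{\sqrt2}3$ | $-\sqrt{\frac23}$ |
| $[21],\frac12,\frac12$ | $(\mathsf S^{(2)}\mathsf T^{(2)}-\mathsf S^{(1)}\mathsf T^{(1)})/2$ | $\frac1{\sqrt2}$ | $0$ | $-\frac1{3\sqrt2}$ | $0$ |
| $[21],\frac32,\frac12$ | $\mathsf S^{(0)}\mathsf T^{(1)}/\sqrt2$ | $0$ | $0$ | $\frac1{3\sqrt2}$ | $\frac1{\sqrt6}$ |
| $[21],\frac12,\frac32$ | $\mathsf S^{(1)}\mathsf T^{(0)}/\sqrt2$ | $\frac1{3\sqrt2}$ | $0$ | $\frac1{3\sqrt2}$ | $0$ |

States with $[f]=[1^3]$ have $r=0$. Mixed states follow by linearity.

The sums $c_{1/2}^2+c_{3/2}^2$ stand in the ratios $9:8:9:0:1$ for the proton and $4:8:1:4:1$ for the neutron, within each of the two Young schemes once the $[21]$ entries are doubled. These are the magnetic weights of Ref. [16]. By Eq. (23), the same table holds for a Gaussian core, with $g$ replaced by the value of the polynomial at $\zeta=\frac12$.

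## V. Current matrix elements in hadronic representation

### A. Form factors

For $J^P=\frac12^+$ one has $I=F_1-i\sigma_yQF_2/(M+M_*)$, where $M$ and $M_*$ are the baryon masses. Equations (20), (21) and (25) give

$$F_1^p=\frac{\pi^2\,\Gamma(\gamma-\frac12)^2}{2(2\gamma-3)\Gamma(2\gamma)}\,\mathcal N_0^2\beta^{4\gamma}m^{5-2\gamma}\;Q^{1-2\gamma}\Big[\ln\frac{Q^2}{m^2}+O(1)\Big].\tag{29}$$

By Eq. (22), $F_2$ comes from $\mathcal D$ alone. For the proton only the spin-singlet spectator pair contributes, by Eq. (24). The two equal spectator rotations in Eq. (13) leave the singlet unchanged, and the singlet matrix element of $R_1R_2$ is $\hat{\mathbf n}_1\cdot\hat{\mathbf n}_2$. The azimuthal integral replaces $R_3$ by $\hat n_{3z}$. The distribution amplitude therefore enters only through

$$\phi_0(\eta,\xi)=\int d^4Y\,\rho^{-a}M_0^{2\gamma}\mathcal N_0\Phi_0\sqrt{\frac{\omega_1\omega_2\omega_3}{M_0^3}}\;(\hat{\mathbf n}_1\cdot\hat{\mathbf n}_2)\,\hat n_{3z}.\tag{30}$$

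Appendix B proves that $\phi_0>0$. The two terms of Eq. (12) contribute equally to the helicity flip, and so

$$\lim_{Q\to\infty}Q^{2\gamma}F_2^p=\sqrt2\,M\mathcal N_0\beta^{2\gamma}\int_0^1\frac{d\eta}{\sqrt\eta}\,\bar\eta^{\gamma-1/2}\int_0^1d\xi\sqrt{\xi\bar\xi}\;\phi_0>0 .\tag{31}$$

The same method applies to the Roper function of Ref. [4], which is proportional to $(1-c_2M_0^2/\beta^2)\Phi_0$. It is pole-like with $\gamma-1$ in place of $\gamma$, and its tail is a constant $\chi'_\infty\ne0$. Adding the Gaussian term of Ref. [4] does not change this.

Let $\gamma>7/2$, so that $a'=a-2>4$. Define $H$ as in Eq. (10), with $(\Lambda/\rho')^{a'}$ in place of $(\Lambda/\rho')^a$. Then $Q^{a'}I=\int d\eta\,\bar\eta^{a'/2}H$. The estimates of Appendix A show that $H$ is bounded and that the region $\rho'<\rho$ contributes $O(\Lambda^{-2})$. By dominated convergence,

$$\lim_{Q\to\infty}Q^{2\gamma-3}F_1^R\Big|_{\text{Ref. [4]}}=\frac{\chi'_\infty}{\sqrt8}\int_0^1d\eta\,d\xi\;\bar\eta^{\gamma-1}\sqrt{\xi\bar\xi}\;\phi_0\ne0 .\tag{32}$$

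### B. Helicity amplitudes

Use the Breit frame with $q^0=q^z=0$. The baryon momenta $\mathbf P$ and $\mathbf P'$ point along $-\hat{\mathbf x}$ and $+\hat{\mathbf x}$, and $2P^+\simeq Q$. Let $\mathcal M$ be the matrix of $(j^0+j^z)/2P^+$ between canonical spin states. The Melosh rotations of the baryons give

$$\mathcal M=e^{-i\theta'J_y}\,I\,e^{-i\theta J_y},\qquad \tan\theta=|\mathbf P|/M,\qquad \tan\theta'=|\mathbf P'|/M_* .\tag{33}$$

The matrix in the ordinary helicity basis is $I^B=e^{i\pi J_y/2}\mathcal M\,e^{i\pi J_y/2}$. Both angles equal $\pi/2+O(1/Q)$. Hence $I^B$ also obeys Eq. (20), with the same coefficients.

Angular momentum about the collision axis classifies the entries of $I^B$ [19]:

- Entries with $|\mu+\mu'|=1$ are transverse.
- Entries with $\mu+\mu'=0$ are longitudinal.
- Entries with $|\mu+\mu'|\ge2$ must vanish for a covariant current. These are the angular conditions.

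A one-body current violates the angular conditions in general. Equation (22) shows that *its logarithmic term satisfies all of them, for any spins, and has no longitudinal part*. The forbidden entries are at most $O(Q^{1-2\gamma})$, without the logarithm.

We define the helicity amplitudes from the allowed entries of $I^B$. In the standard normalization, with $b=\sqrt{\pi\alpha/[M(M_*^2-M^2)]}$ and $\mathbf q^*$ the photon momentum in the resonance rest frame,

$$|A_{1/2}|=2\sqrt2\,bP^+|I^B_{1/2,1/2}|,\qquad |A_{3/2}|=2\sqrt2\,bP^+|I^B_{-3/2,1/2}|,\qquad |S_{1/2}|=2bP^+\frac{|\mathbf q^*|}Q|I^B_{-1/2,1/2}| .$$

It follows that, for $\lambda=\frac12,\frac32$,

$$\lim_{Q\to\infty}\frac{|A_\lambda|}{\sqrt2\,b\,Q\,F_1^p}=|r_\lambda| .\tag{34}$$

If either $r_\lambda$ is nonzero, the ratio of longitudinal to transverse cross sections is $O(1/\ln^2Q^2)$.

For $L=0$ the multipole content can be read off directly. In that case $\mathbf J=\mathbf S$, and $\Sigma e^{-i\pi S_y}=(-i\sigma_y)_3$. The leading term of Eq. (33) is then proportional to the matrix element of $e_3(\sigma_y)_3$. This is a pure magnetic dipole.

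## VI. Results and conclusions

The states (8) extend the three configurations of Ref. [4] to a complete orthonormal basis for all $J^P$. Equation (20) gives the leading power of every transition between them. The following statements hold for all $m,\beta>0$ and $\gamma>5/2$, with an $s^3$ nucleon and unmixed resonance states.

1) *Nucleon.* One has $F_1^n/F_1^p\to-2/3$. For the flavor form factors $F_1^u=2F_1^p+F_1^n$ and $F_1^d=F_1^p+2F_1^n$, this means $F_1^d/F_1^u\to-1/4$. Since $F_1^d(0)=1$, the $d$-quark form factor must change sign.

2) *Pauli form factor.* By Eqs. (29) and (31), $\ln Q^2\cdot QF_2^p/F_1^p$ has a finite positive limit. This gives the exact law, in the present model, for the kind of slow fall seen numerically in Ref. [11]. It also forces $G_E^p=F_1^p-Q^2F_2^p/4M^2$ to have a zero. Such a zero was found numerically for one parameter set in Ref. [20].

3) *Roper resonance.* In the new basis $F_1^R/F_1^p\to(1-\langle U\rangle)/\sigma_U$, which is finite and nonzero. For the wave function and exponent of Ref. [4], the same ratio grows as $Q^2/\ln Q^2$, by Eq. (32). A quark-core weight inferred from high-$Q^2$ data therefore depends on the tail assigned to the excited state.

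4) *Negative parity.* For the $S=\frac12$ states of $[70,1^-]$,

$$r^p_{1/2}[N(1535)]=-\frac{\sqrt3\,\mathcal F_1}{2\sqrt{\langle U\rangle}},\qquad r^p_{1/2}[N(1520)]=-\sqrt2\;r^p_{1/2}[N(1535)].$$

For both resonances $A^n_{1/2}/A^p_{1/2}\to-1/3$.

5) *Isospin 1/2, any spin.* On a proton target, $A_{3/2}$ has no logarithmic term. Thus $A_{3/2}/A_{1/2}=O(1/\ln Q^2)$ whenever $r_{1/2}\ne0$, as for $N(1520)$ and $N(1680)$. The Moorhouse rule [21], which forbids exciting $S=\frac32$ states of isospin 1/2 from the proton, holds for the logarithmic term in every shell.

6) *The $\Delta(1232)$.* The transition becomes a pure magnetic dipole, so $A_{3/2}/A_{1/2}\to\sqrt3$ and $E2/M1\to0$. The quark core therefore never approaches the perturbative value $E2/M1=1$ [22].

These results have a definite scope. They concern a one-body current with a constant quark mass. For $\gamma>5/2$ the amplitudes fall faster than the perturbative $Q^{-4}$ [22], so they describe the soft quark-core contribution and not hard gluon exchange. The ratios approach their limits only as $1/\ln Q^2$. At measured momentum transfers, $\mathcal C$, $\mathcal D$ and the power corrections cannot be assumed small. We have not evaluated them numerically, and we make no claim of a better fit to the CLAS data than that of Ref. [4].

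## Appendix A: Estimates of the overlap integral

**Regularity of $G$.** Define $\mathbf V_i=\sqrt{\eta/x_i}\,(\mathbf k_{i\perp},m)$. With $Y=(Y_K,Y_k)$, these vectors are

$$\mathbf V_1=\Big(\sqrt{\bar\xi}\,Y_k-\sqrt{\xi\bar\eta}\,Y_K,\frac m{\sqrt\xi}\Big),\quad \mathbf V_2=\Big(-\sqrt\xi\,Y_k-\sqrt{\bar\xi\bar\eta}\,Y_K,\frac m{\sqrt{\bar\xi}}\Big),\quad \mathbf V_3=\Big(\sqrt\eta\,Y_K,m\sqrt{\frac\eta{\bar\eta}}\Big).\tag{A1}$$

The nine-component vector $V$ has length $\rho$, and $\rho^2\ge Y^2+4$.

Put $v_i=(\mathbf V_i/\rho,\sqrt{x_i})\in\mathbb R^4$. Then $|v_i|^2=2\omega_i/M_0\le2$, and

$$G=8^{-1/2}\prod_i\big(|v_i|R_i\big)\,\chi .$$

The arguments $\mathbf k_i/M_0$ and $m/M_0$ of $\chi$ are quadratic polynomials in the $v_i$.

The vector $\mathbf n_i$ is parallel to $\mathbf V_i/\rho+\sqrt{x_i}\,\hat{\mathbf z}$. This vector is linear in $v_i$, and its length is at least $|v_i|$ because $V_{iz}\ge0$. The inequality

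$$\Big|\frac A{|A|}-\frac{A'}{|A'|}\Big|\le\frac{2|A-A'|}{|A|}\tag{A2}$$

then shows that $|v_i|R_i$ is Lipschitz in $v_i$. Hence $G$ is a bounded Lipschitz function of $(v_1,v_2,v_3)$, including at all end points.

**First bound in Eq. (11).** By Eq. (A1), $V'=V+\Lambda\mathcal E$ with $\mathcal E$ a unit vector. Thus $\rho+\rho'\ge\Lambda$.

In the region $\rho\le\rho'$ we have $\rho'\ge\max(2,\Lambda/2)$. The integrand of $H$ is then at most $C\min(1,\Lambda^a)\rho^{-a}$. This is integrable over $d^4Y$ because $a>4$. The region $\rho'<\rho$ is treated in the same way.

**Second bound.** For $\eta>1/2$ it follows from the first. For $\eta\le1/2$, compare $\eta$ with $\eta=0$ at fixed $\xi$ and $Y$, and label the latter by the subscript 0.

Equation (A1) gives $|V-V_0|\le C\sqrt\eta\,\rho_0$. Also $0\le\rho^2-\rho_0^2\le2\eta$, and each $\sqrt{x_i}$ changes by at most $\sqrt\eta$. By Eq. (A2) and the Lipschitz property,

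$$|\rho^{-a}G-\rho_0^{-a}G_0|\le C\sqrt\eta\,\rho_0^{-a}.$$

The same holds for the final state. The argument for the first bound now applies with an extra factor $\sqrt\eta$.

**Third bound.** We have $|\rho'-\Lambda|\le\rho$ and $|V'/\rho'-\mathcal E|\le2\rho/\Lambda$. In the region $\rho\le\rho'$ it follows that

$$\big|(\Lambda/\rho')^aG'(Y')-G'_+\big|\le C\min(1,\rho/\Lambda)\le C(\rho/\Lambda)^\delta .$$

Outside this region $\rho\ge\Lambda/2$. Extending the integral of $\rho^{-a}G_+'^\dagger\hat eG$ to all $Y$ therefore costs an error of the same form. The total error is at most $C\Lambda^{-\delta}\int d^4Y\rho^{\delta-a}$, which is finite for $\delta<a-4$.

This gives the first term of Eq. (12). The region $\rho'<\rho$ gives the second.

**Change of domain in Eq. (16).** Equation (17) and the Schwarz inequality give $Q|p_{1x}+p_{2x}|\le\sqrt{ss'}$. Hence

$$(\sqrt s-\sqrt{s'})^2\le Q^2(x_1+x_2)\le(\sqrt s+\sqrt{s'})^2 .$$

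Put $h=\frac12\ln(s/s')$ and $X=Q/(2\sqrt\tau)$. Both domains, $x_1+x_2<1$ and $s,s'<Q^2$, contain the set $\cosh h<X-1$. Both are contained in the set $\cosh h<X+1$.

At fixed $\tau$ they therefore differ on a set of $h$ of length at most $C\min(1,1/X)\le C(\sqrt\tau/Q)^\delta$. The modulus of the integrand, integrated over $\zeta$, $\zeta'$ and $\varphi_i$, is at most $CQ^{-a}\tau^{3/2-\gamma}d\tau\,dh$. The error is bounded by

$$CQ^{-a-\delta}\int_1^\infty\tau^{3/2-\gamma+\delta/2}d\tau,$$

which converges for $\delta<2\gamma-5$.

## Appendix B: Positivity of $\phi_0$

We have $\mathbf n_i^2=2x_iM_0(\omega_i+m)$. The integrand of Eq. (30) is therefore a positive function of the $x_i$ and $M_0$, multiplied by

$$f(\omega_1)f(\omega_2)f(\omega_3)\;\mathbf n_1\cdot\mathbf n_2,\qquad f(\omega)=\sqrt{\frac\omega{\omega+m}}\ge\frac1{\sqrt2}.$$

Write $\mathbf k_{2\perp}=\boldsymbol\ell-x_2\mathbf k_{1\perp}/\bar x_1$, and let $\vartheta$ be the angle between $\boldsymbol\ell$ and $\mathbf k_{1\perp}$. Neither $M_0$ nor $\omega_1$ depends on $\vartheta$. It suffices to show that the average over $\vartheta$, denoted by $\langle\cdots\rangle_\vartheta$, is positive.

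With $\kappa=x_2|\mathbf k_{1\perp}|/\bar x_1$, one has

$$\omega_2=\omega_0-\omega_c\cos\vartheta,\qquad \omega_0=\frac{x_2^2M_0^2+m^2+\ell^2+\kappa^2}{2x_2M_0},\qquad \omega_c=\frac{\ell\kappa}{x_2M_0},$$

$$\mathbf n_1\cdot\mathbf n_2=n_0-\bar x_1M_0(\omega_2-\omega_0),\qquad n_0=(m+x_1M_0)(m+x_2M_0)-\frac{x_2\mathbf k_{1\perp}^2}{\bar x_1}.$$

The bound $\mathbf k_{1\perp}^2\le x_1\bar x_1M_0^2$ implies

$$n_0>mx_1M_0,\qquad \frac{\omega_c^2}{\omega_0^2}\le\frac{\kappa^2}{x_2^2M_0^2+\kappa^2}\le x_1 .$$

Since $\omega_3=M_0-\omega_1-\omega_2$, both $f(\omega_3)$ and $\mathbf n_1\cdot\mathbf n_2$ decrease with $\omega_2$. By Chebyshev's integral inequality with the weight $f(\omega_2)$, it is enough to prove $\langle f(\omega_2)\,\mathbf n_1\cdot\mathbf n_2\rangle_\vartheta>0$.

Because $f'\le m/2\omega^2$, the function $f+m/2\omega$ is decreasing. Hence

$$\langle f(\omega_2)(\omega_2-\omega_0)\rangle_\vartheta\le\frac m2\Big(\Big\langle\frac{\omega_0}{\omega_2}\Big\rangle_\vartheta-1\Big)=\frac m2\Big[\Big(1-\frac{\omega_c^2}{\omega_0^2}\Big)^{-1/2}-1\Big]\le\frac m2\big(\bar x_1^{-1/2}-1\big).$$

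Using $\sqrt{\bar x_1}-\bar x_1\le x_1$, we conclude that

$$\langle f(\omega_2)\,\mathbf n_1\cdot\mathbf n_2\rangle_\vartheta>mx_1M_0\Big(\frac1{\sqrt2}-\frac12\Big)>0 .$$
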